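\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\mathcal L_a}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Scattering for the cubic-quintic NLS]{A direct proof of scattering for the cubic-quintic NLS with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ardila and Murphy on uniform space-time bounds and scattering for the three-dimensional cubic-quintic nonlinear Schr\"odinger equation with an inverse-square potential. The proof covers the whole region of positive virial and the same range of coupling constants. It rests on one interaction Morawetz estimate, whose errors are small multiples of Strichartz norms. It uses neither profile decompositions nor dispersive estimates, and it reproves, rather than assumes, the result of Killip, Oh, Pocovnicu, and Visan for the equation without potential.
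\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial-value problem
\begin{equation}\tag{NLS$_a$}\label{NLS}
\begin{cases}
(i\partial_t-\La)u=-|u|^2u+|u|^4u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\end{equation}
where $\La$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$. For $a>-\frac14$, Hardy's inequality gives
\[
\|f\|_{\dot H^1_a}^2:=\int_{\R^3}|\nabla f|^2+\tfrac{a}{|x|^2}|f|^2\,dx\sim\|\nabla f\|_{L^2}^2.
\]
The flow preserves the mass and the energy,
\[
M(u)=\|u\|_{L^2}^2\qtq{and}E_a(u)=\tfrac12\|u\|_{\dot H^1_a}^2-\tfrac14\|u\|_{L^4}^4+\tfrac16\|u\|_{L^6}^6.
\]
A global solution is said to \emph{scatter} if there are $u_\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it\La}u_\pm\|_{H^1}=0.
\]

For $a=0$, Killip, Oh, Pocovnicu, and Visan \cite{KOPV} proved scattering in a region of the mass-energy plane on which the \emph{virial functional}
\[
V_a(f)=\|f\|_{\dot H^1_a}^2+\|f\|_{L^6}^6-\tfrac34\|f\|_{L^4}^4
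\]
is positive; see \cite{KMV} for an enlargement of that region. Ardila and Murphy \cite{AM} extended the theorem of \cite{KOPV} to \eqref{NLS}. To state their result, put $b=\min\{a,0\}$ and let $C_b$ be the best constant in
\begin{equation}\label{GN}
\|f\|_{L^4}^4\le C_b\|f\|_{L^2}\|f\|_{\dot H^1_b}^{\frac32}\|f\|_{L^6}^{\frac32}.
\end{equation}
With the convention $\inf\emptyset=\infty$, define $m_*=(\frac83)^2C_b^{-2}$ and
\begin{align*}
\EE_a(m)&=\inf\{E_b(f):f\in H^1,\ M(f)=m,\ V_b(f)=0\},\\
\K_a&=\{(m,e):0<m<m_*,\ 0<e<\EE_a(m)\}.
\end{align*}
This is the region of \cite{AM}. There $m_*$ is also written as $M(Q)$, for an optimizer $Q$ of \eqref{GN} with $\|Q\|_{L^6}^6=\|Q\|_{\dot H^1_b}^2=\frac38\|Q\|_{L^4}^4$; equality in \eqref{GN} shows that the two expressions agree.

\begin{theorem}\label{T:main}
Let $a>-\frac14+\frac1{25}$ and $(m,e)\in\K_a$. If $u_0\in H^1(\R^3)$ has $M(u_0)\le m$ and $E_a(u_0)\le e$, then the solution $u$ of \eqref{NLS} is global, obeys
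\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C(a,m,e),
\]
and scatters.
\end{theorem}

The choice $(m,e)=(M(u_0),E_a(u_0))$ gives \cite[Theorem~1.1]{AM}. The proof in \cite{AM} constructs a minimal blowup solution from linear and nonlinear profile decompositions. It approximates the profiles by solutions of three limiting equations, one of which is treated by the main theorem of \cite{KOPV}. Our purpose is to replace all of this by two a priori estimates. Set
\[
D(f)=\|f\|_{L^6}^2+\big\||x|^{-1}f\big\|_{L^2}^2\qtq{and}N(I)=1+\int_I\|u(t)\|_{L^6}^4\,dt.
\]
We show that on any compact time interval $I$, and for every $J\ge1$,
\begin{align}
\int_I\|u(t)\|_{L^{10}}^{10}+D(u(t))\,dt&\lesssim N(I),\label{I:growth}\\
\int_I\|u(t)\|_{L^4}^{12}\,dt&\lesssim e^J+J^{-\frac23}\int_ID(u(t))\,dt.\label{I:morawetz}
\end{align}
H\"older's inequality then gives $N(I)\lesssim e^J+J^{-2/3}N(I)$, and a large $J$ yields the theorem.

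Estimate \eqref{I:growth} comes from treating the cubic term as a perturbation of the defocusing quintic equation, as in \cite{Zhang,TVZ}. Here we quote the theorem of Killip, Miao, Visan, Zhang, and Zheng \cite{KMVZZ2} for that equation, which builds on \cite{CKSTT2}. It is the only large-data result we use. It involves no focusing term and no threshold, and \cite{AM} relies on it as well, already for global existence. We use no result of \cite{AM} or \cite{KOPV}.

Estimate \eqref{I:morawetz} is an interaction Morawetz inequality, a tool introduced in \cite{CKSTT1}. The closest earlier work is that of Dodson and Murphy \cite{DM}, who used such an inequality to avoid concentration compactness for a focusing pure power. Their method was carried over to competing energy-subcritical powers by Bellazzini, Dinh, and Forcella \cite{BDF}, and to a class of potentials by Dinh \cite{Dinh}. Like these authors, we average the weight logarithmically over scales (see also \cite{Dodson4}). Three features of the argument make it short.
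\begin{itemize}
\item The usual weight $w(x-y)$ does not give a coercive estimate when $a<0$, as observed in \cite{KMVZZ2}. We use $w(x-y)+w(x+y)$. Its gradient in $x$ vanishes at the singularity, and the potential then contributes no worse than it does to $V_b$, up to a small error. As we recall it, a reflected weight of this kind was used by Planchon and Vega \cite{PV2} for the boundary terms in an obstacle problem.
\item Completing a square, as in \cite{PV1} and recently \cite{SZ}, removes the phase of $u$. What remains is a weighted virial functional of $|u|$, which we bound below by integrating over the superlevel sets of the weight. This takes the place of the localized coercivity lemma of \cite{BDF}, and no Galilean boosts are needed.
\item Every error is a small multiple of $D(u)$, which is integrable in time for linear solutions. The estimate therefore closes against \eqref{I:growth}, and the scattering criterion of \cite{DM}, which rests on dispersive estimates, is not needed. The idea of absorbing Morawetz errors with long-time Strichartz bounds is familiar from \cite{Dodson,KV,SZ}, where it is applied to minimal blowup solutions.
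\end{itemize}

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{S:prelim} records the quoted results and proves \eqref{I:growth}.
\item Section~\ref{S:var} proves the coercivity of the virial functional, first without and then with a weight.
\item Section~\ref{S:mor} proves \eqref{I:morawetz}.
\item Section~\ref{S:proof} deduces Theorem~\ref{T:main}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

We fix $a>-\frac14+\frac1{25}$ throughout. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $a$ and on any subscripts. We abbreviate $\|f\|_p=\|f\|_{L^p(\R^3)}$ and write $L^q_tL^r_x(I)$ for mixed norms on $I\times\R^3$. A pair $(q,r)$ is \emph{admissible} if $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$.

We need two linear results.

\begin{lemma}[Equivalence of Sobolev norms, \cite{KMVZZ1}]\label{L:equiv}
For $\frac65\le p\le\frac{30}{13}$, we have $\|\sqrt{\La}f\|_p\sim\|\nabla f\|_p$.
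\end{lemma}

\begin{lemma}[Strichartz and smoothing estimates, \cite{BPST}]\label{L:str}
Let $(i\partial_t-\La)u=G$ on an interval $I\ni t_0$. If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible and $(q,\tilde q)\ne(2,2)$, then
\[
\|u\|_{L^q_tL^r_x(I)}\lesssim\|u(t_0)\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x(I)}.
\]
If $\tilde q>2$, then $\||x|^{-1}u\|_{L^2_{t,x}(I)}$ obeys the same bound.
\end{lemma}

For $G=0$ these are Theorems~3 and~1 of \cite{BPST}. The general case follows by duality and the Christ--Kiselev lemma \cite{CK}.

\subsection{Local theory and stability}
Let $X(I)=L^\infty_tH^1_x\cap L^{10}_tW^{1,\frac{30}{13}}_x(I)$, which embeds in $L^{10}_{t,x}(I)$. By H\"older's inequality,
\begin{align}
\big\||u|^2u\big\|_{L^2_tW^{1,6/5}_x}&\lesssim\|u\|_{L^4_tL^6_x}^2\|u\|_{L^\infty_tH^1_x},\label{cubic}\\
\big\||u|^4u\big\|_{L^2_tW^{1,6/5}_x}&\lesssim\|u\|_{L^{10}_{t,x}}^4\|u\|_{L^{10}_tW^{1,30/13}_x}.\label{quintic}
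\end{align}
With Lemmas~\ref{L:equiv} and~\ref{L:str}, these give the standard local theory; see \cite[Proposition~2.10]{KMVZZ2} and \cite{Caz}. (In the contraction argument the cubic term carries the small factor $\|u\|_{L^4_tL^6_x(I)}^2\lesssim|I|^{1/2}\|u\|_{L^\infty_tH^1_x}^2$.) Thus each $u_0\in H^1$ has a unique maximal solution $u\in C(I_{\max};H^1)$ that lies in $X(I)$ for all compact $I\subset I_{\max}$, and this solution conserves mass and energy. Moreover,
\begin{equation}\label{criterion}
u\in L^4_tL^6_x\cap L^{10}_{t,x}(I_{\max})\quad\Longrightarrow\quad I_{\max}=\R\text{ and $u$ scatters.}
\end{equation}
To see this, split $I_{\max}$ into finitely many intervals on which both norms are small. The estimates above then give $u\in X(I_{\max})$, so the nonlinearity lies in $L^2_tW^{1,6/5}_x(I_{\max})$. Hence $e^{it\La}u(t)$ converges in $H^1$ at both ends of $I_{\max}$, and by local existence neither end is finite.

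The next statement consists of Theorem~1.2 of \cite{KMVZZ2} and a special case of the stability theorem, Theorem~2.11, of that paper.

\begin{theorem}[The quintic equation, \cite{KMVZZ2}]\label{T:quintic}
Let $A,B>0$.
\begin{itemize}
\item[(i)] If $\|v_0\|_{\dot H^1}\le A$, then $(i\partial_t-\La)v=|v|^4v$ has a unique global strong solution with $v(t_0)=v_0$, and $\|v\|_{L^{10}_{t,x}(\R)}\le C_0(A)$.
\item[(ii)] Let $(i\partial_t-\La)u=|u|^4u+G$ on a compact interval $I\ni t_0$, with $\|u\|_{L^\infty_t\dot H^1_x(I)}\le A$ and $\|u\|_{L^{10}_{t,x}(I)}\le B$. If $\|\sqrt{\La}G\|_{L^2_tL^{6/5}_x(I)}\le\varepsilon<\varepsilon_0(A,B)$, then the solution $v$ of \textup{(i)} with $v_0=u(t_0)$ obeys $\|u-v\|_{L^{10}_{t,x}(I)}\le C(A,B)\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{P:growth}
Let $u$ solve \eqref{NLS} on a compact interval $I$, with $\|u\|_{L^\infty_tH^1_x(I)}\le A$. Then
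\[
\int_I\|u(t)\|_{10}^{10}+D(u(t))\,dt\lesssim_A N(I).
\]
\end{proposition}

\begin{proof}
Let $\eta=\eta(A)>0$ be small. We can split $I$ into $O_A(N(I))$ intervals on which the $L^4_tL^6_x$ norm of $u$ is at most $\eta$. It is enough to bound the integral by $O_A(1)$ on each of them, so we assume that $I=[t_0,t_1]$ and $\|u\|_{L^4_tL^6_x(I)}\le\eta$.

We claim that $\|u\|_{L^{10}_{t,x}(I)}\le B:=C_0(A)+1$. If not, decrease $t_1$ until this norm equals $B$. By \eqref{cubic} and Lemma~\ref{L:equiv}, Theorem~\ref{T:quintic}(ii) applies with $G=-|u|^2u$ and $\varepsilon=O(A\eta^2)$. It gives $B\le C_0(A)+O_A(\eta^2)$, which is false for small $\eta$.

Now split $I$ into $O_A(1)$ intervals on which also $\|u\|_{L^{10}_{t,x}}\le\eta$. On each of these, Lemma~\ref{L:str} and H\"older's inequality give
\begin{align*}
\|u\|_{L^2_tL^6_x}+\big\||x|^{-1}u\big\|_{L^2_{t,x}}
&\lesssim A+\big\||u|^2u\big\|_{L^1_tL^2_x}+\big\||u|^4u\big\|_{L^{10/9}_tL^{30/17}_x}\\
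&\lesssim A+(\eta^2+\eta^4)\|u\|_{L^2_tL^6_x}.
\end{align*}
The last norm is finite because $I$ is bounded, so it can be absorbed on the left.
\end{proof}

\section{Variational analysis}\label{S:var}

From now on we fix $(m,e)\in\K_a$ and a number $e'$ with $e<e'<\EE_a(m)$. Implicit constants may depend on $a$, $m$, $e$, and $e'$.

\subsection{Coercivity of the energy and the virial}
If $M(g)\le m$, then \eqref{GN} and Young's inequality give
\[
\tfrac14\|g\|_4^4\le\tfrac23\sqrt{\tfrac m{m_*}}\,\|g\|_{\dot H^1_b}^{\frac32}\|g\|_6^{\frac32}
\le\sqrt{\tfrac m{m_*}}\Big(\tfrac12\|g\|_{\dot H^1_b}^2+\tfrac16\|g\|_6^6\Big).
\]
Since $m<m_*$, it follows that
\begin{equation}\label{energy}
E_a(g)\ge E_b(g)\gtrsim\|\nabla g\|_2^2\qtq{whenever}M(g)\le m.
\end{equation}
In particular, the solutions in Theorem~\ref{T:main} obey $\|u(t)\|_{H^1}\lesssim1$ on $I_{\max}$.

The scaling and rearrangement arguments in the next proof are of the kind used in \cite{KOPV,AM}.

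\begin{lemma}\label{L:virial}
There is $\delta\in(0,1)$ such that every real-valued $g\in H^1$ with $M(g)\le m$ and $E_b(g)\le e'$ satisfies $V_b(g)\ge\delta\|g\|_6^6$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $g_n$ with $V_b(g_n)<\frac1n\|g_n\|_6^6$. Symmetric decreasing rearrangement preserves Lebesgue norms, and it does not increase the $\dot H^1_b$ norm because $b\le0$. We may therefore take $g_n$ radial. By \eqref{energy} the sequence is bounded in $H^1$. Also $g_n\ne0$ and
\[
\|g_n\|_{\dot H^1_b}^2\le\tfrac34\|g_n\|_4^4\lesssim\|g_n\|_{\dot H^1_b}^3,
\]
so $\|g_n\|_4\gtrsim1$. The embedding $H^1_{\rm rad}\subset L^4$ is compact \cite{Strauss}, so a subsequence converges weakly in $H^1$ and strongly in $L^4$. By weak lower semicontinuity, its limit $g$ satisfies
\[
g\ne0,\qquad M(g)\le m,\qquad E_b(g)\le e',\qquad V_b(g)\le0.
\]

For $\mu\ge1$, replacing $g$ by $\mu^{-1/2}g(x/\mu)$ multiplies $M(g)$ by $\mu^2$ and $\|g\|_4^4$ by $\mu$, and leaves the $\dot H^1_b$ and $L^6$ norms unchanged. It increases neither $E_b$ nor $V_b$, so we may assume that $M(g)=m$.

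Next let $g^\lambda(x)=\lambda^{3/2}g(\lambda x)$. Then $M(g^\lambda)=m$ and
\[
\lambda\tfrac{d}{d\lambda}E_b(g^\lambda)=V_b(g^\lambda)=\lambda^2\|g\|_{\dot H^1_b}^2+\lambda^6\|g\|_6^6-\tfrac34\lambda^3\|g\|_4^4.
\]
The right side is nonpositive at $\lambda=1$ and positive for large $\lambda$. At its first zero $\lambda\ge1$ we obtain $\EE_a(m)\le E_b(g^\lambda)\le E_b(g)\le e'$, contrary to the choice of $e'$.
\end{proof}

\subsection{Weighted coercivity}
The lower bound persists under a slowly varying weight, with an error controlled by $D$. We will use that
\begin{equation}\label{L4D}
\|f\|_4^4\le\|f\|_2\|f\|_6^3\lesssim D(f)\qtq{when}\|f\|_{H^1}\lesssim1.
\end{equation}

\begin{proposition}\label{P:weighted}
Let $f\in H^1$ be real-valued, with $M(f)\le m$ and $E_b(f)\le e$. Let $\omega\ge0$ be bounded and Lipschitz, and let $h>0$ satisfy $\|\nabla\omega\|_3\le h$. Then
\[
\int\omega\Big[|\nabla f|^2+\tfrac b{|x|^2}f^2+f^6-\tfrac34f^4\Big]dx\ge\delta\int\omega f^6\,dx-ChD(f),
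\]
where $C$ does not depend on $f$, $\omega$, or $h$.
\end{proposition}

\begin{proof}
Put $P=|\nabla f|^2+b|x|^{-2}f^2+(1-\delta)f^6-\frac34f^4$. By \eqref{energy}, $\|P\|_1\lesssim1$. For $s>0$, let
\[
T_s=\{s<\omega<s+h\}\qtq{and}\beta(s)=\int_{T_s}h^{-2}|\nabla\omega|^2f^2+f^4+|x|^{-2}f^2\,dx.
\]
We claim that
\begin{equation}\label{level}
\int_{\{\omega>s\}}P\,dx\ge-C\beta(s).
\end{equation}
If $2\beta(s)>e'-e$, this follows from $\|P\|_1\lesssim1$. Suppose then that $2\beta(s)\le e'-e$, and define
\[
\theta=\tfrac\pi2\min\{1,h^{-1}(\omega-s)_+\},\qquad g=f\sin\theta,\qquad\tilde g=f\cos\theta.
\]
Then $g=0$ on $\{\omega\le s\}$ and $\tilde g=0$ on $\{\omega\ge s+h\}$. Almost everywhere, $\nabla\theta=\frac\pi{2h}1_{T_s}\nabla\omega$ and
\begin{gather*}
|\nabla g|^2+|\nabla\tilde g|^2=|\nabla f|^2+f^2|\nabla\theta|^2,\qquad g^2+\tilde g^2=f^2,\\
g^6+\tilde g^6\le f^6,\qquad g^4+\tilde g^4\ge(1-1_{T_s})f^4.
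\end{gather*}
Both $g$ and $\tilde g$ have mass at most $m$. Thus $E_b(\tilde g)\ge0$ by \eqref{energy}, and
\[
E_b(g)\le E_b(g)+E_b(\tilde g)\le E_b(f)+2\beta(s)\le e'.
\]
Lemma~\ref{L:virial} now applies to $g$. Since $|\nabla g|^2\le1_{\{\omega>s\}}|\nabla f|^2+f^2|\nabla\theta|^2$, $|g|\le|f|$, and $g=1_{\{\omega>s\}}f$ outside $T_s$, we get
\[
0\le V_b(g)-\delta\|g\|_6^6\le\int_{\{\omega>s\}}P\,dx+3\beta(s).
\]
This proves \eqref{level}.

Integrate \eqref{level} over $s\in(0,\infty)$. The left side becomes $\int\omega P\,dx$. Each $x$ lies in $T_s$ for a set of $s$ of measure at most $h$, so by H\"older's inequality and \eqref{L4D},
\[
\int_0^\infty\beta(s)\,ds\le h^{-1}\|\nabla\omega\|_3^2\|f\|_6^2+h\|f\|_4^4+h\big\||x|^{-1}f\big\|_2^2\lesssim hD(f).\qedhere
\]
\end{proof}

\section{The interaction Morawetz estimate}\label{S:mor}

The aim of this section is the following form of \eqref{I:morawetz}.

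\begin{proposition}\label{P:morawetz}
Let $u$ solve \eqref{NLS} on a compact interval $I$, with $M(u)\le m$ and $E_a(u)\le e$. Then for every $J\ge1$,
\[
\int_I\|u(t)\|_4^{12}\,dt\lesssim e^J+J^{-\frac23}\int_ID(u(t))\,dt,
\]
with a constant independent of $u$, $I$, and $J$.
\end{proposition}

\subsection{The weight}
Let $R=\exp(J)$ and $\langle z\rangle_\lambda=(\lambda^2+|z|^2)^{1/2}$. For $z\in\R^3$, define
\[
w(z)=\frac1J\int_1^R\langle z\rangle_\lambda\,d\lambda,\qquad
\psi(z)=\frac1J\int_1^R\frac{d\lambda}{\langle z\rangle_\lambda},\qquad
\phi(z)=\frac1J\int_1^R\frac{\lambda^2\,d\lambda}{\langle z\rangle_\lambda^3}.
\]
These functions are smooth and radial. All derivatives of $w$ of positive order are bounded, and $|\nabla w|\le R$.

\begin{lemma}\label{L:weight}
The following hold, uniformly in $J\ge1$.
\begin{itemize}
\item[(i)] $\nabla^2w\ge\phi\,\mathrm{Id}$, $\Delta w=\phi+2\psi$, and $\Delta^2w\le0$.
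\item[(ii)] $0\le\phi\le\psi\le\phi+\frac1J$, and $\phi(z)\ge2^{-3/2}$ for $|z|\le1$.
\item[(iii)] $\|\nabla\phi\|_3\lesssim J^{-2/3}$.
\item[(iv)] $0\le x\cdot[\nabla w(x+y)+\nabla w(x-y)]\le|x|^2[\psi(x+y)+\psi(x-y)]$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hessian of $\langle z\rangle_\lambda$ has the radial eigenvalue $\lambda^2\langle z\rangle_\lambda^{-3}$ and the larger double eigenvalue $\langle z\rangle_\lambda^{-1}$. Also $\Delta^2\langle z\rangle_\lambda=-15\lambda^4\langle z\rangle_\lambda^{-7}$. This gives (i).

For (ii), note that $\langle z\rangle_\lambda\le\sqrt2\lambda$ when $|z|\le1\le\lambda$, and that for $z\ne0$,
\[
0\le\psi(z)-\phi(z)\le\frac1J\int_0^\infty\frac{|z|^2\,d\lambda}{\langle z\rangle_\lambda^3}=\frac1J.
\]

For (iii), we have
\[
|\nabla\phi(z)|=\frac3J\int_1^R\frac{\lambda^2|z|\,d\lambda}{\langle z\rangle_\lambda^5}\lesssim\frac1J\min\Big\{1,\frac1{|z|},\frac{R^3}{|z|^4}\Big\},
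\]
whence $\|\nabla\phi\|_3^3\lesssim J^{-3}(1+\log R)\lesssim J^{-2}$.

The middle expression in (iv) equals $x\cdot[\nabla w(y+x)-\nabla w(y-x)]$, which is nonnegative because $w$ is convex. As $\nabla w(z)=\psi(z)z$, it also equals
\[
|x|^2[\psi(x+y)+\psi(x-y)]+(x\cdot y)[\psi(x+y)-\psi(x-y)].
\]
The last term is nonpositive, since $\psi$ is radially decreasing and $|x+y|^2-|x-y|^2=4x\cdot y$.
\end{proof}

\subsection{The Morawetz identity}
Let $u$ be as in Proposition~\ref{P:morawetz}. Write
\[
\rho=|u|^2,\qquad p=\IM(\bar u\nabla u),\qquad\sigma(t,y)=\rho(t,y)+\rho(t,-y),
\]
and define
\[
Y=\nabla w*\sigma=\int[\nabla w(x+y)+\nabla w(x-y)]\rho(t,y)\,dy,\qquad\MM(t)=\int Y\cdot p\,dx.
\]
The field $Y$ and its spatial derivatives are bounded, and $Y(t,0)=0$ because $\nabla w$ is odd. By \eqref{energy},
\begin{equation}\label{Mbound}
|\MM(t)|\le2mR\|u(t)\|_2\|\nabla u(t)\|_2\lesssim R.
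\end{equation}

\begin{lemma}\label{L:identity}
We have
\begin{equation}\label{Yt}
\partial_tY(x)=2\int[\nabla^2w(x+y)-\nabla^2w(x-y)]p(y)\,dy.
\end{equation}
The function $\MM$ is absolutely continuous and, with summation over $j$ and $k$,
\begin{equation}\label{identity}
\begin{aligned}
\MM'=\int\Big[&\partial_tY\cdot p+2\,\partial_jY_k\RE(\partial_j\bar u\,\partial_ku)-\tfrac12\rho\,\Delta\Div Y\\
&+2a\tfrac{x\cdot Y}{|x|^4}\rho+\big(\tfrac23|u|^6-\tfrac12|u|^4\big)\Div Y\Big]dx.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in C_tH^1_x\cap C^1_tH^{-1}_x$, we may pair the equation with $\Phi u$ for any real, bounded, Lipschitz $\Phi$. This gives $\frac d{dt}\int\Phi\rho=2\int\nabla\Phi\cdot p$, and \eqref{Yt} follows. In particular, $\partial_tY$ is bounded and continuous.

On $I\times(\R^3\setminus\{0\})$, the potential term and the nonlinearity are locally in $L^2_{t,x}$, because $u\in L^{10}_{t,x}(I)$. Mollifying the equation in $x$ and passing to the limit therefore gives the usual momentum law there, in the sense of distributions:
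\[
\partial_tp_k=-2\partial_j\RE(\partial_j\bar u\,\partial_ku)+\tfrac12\partial_k\Delta\rho+2a\tfrac{x_k}{|x|^4}\rho-\partial_k\big(\tfrac23|u|^6-\tfrac12|u|^4\big).
\]
Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the origin, and test against $Y^n=\chi(x/n)(1-\chi(nx))Y$. This yields the time integral of \eqref{identity} with $Y^n$ in place of $Y$. As $Y(t,0)=0$, we have, for fixed $J$ and uniformly in $n$,
\[
|Y^n|\lesssim_J\min\{1,|x|\}\qtq{and}|\nabla^lY^n|\lesssim_J1+|x|^{1-l}\quad(l=1,2,3).
\]
All the integrands are thus dominated by a multiple of $|\nabla u|^2+(1+|x|^{-2})|u|^2+|u|^4+|u|^6$. This is integrable by the Hardy and Sobolev inequalities, so we may let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:morawetz}}
Fix $t$. Let $f=|u|$, and let $\xi=p/\rho$ where $u\ne0$ and $\xi=0$ elsewhere. Since $\bar u\nabla u=f\nabla f+ip$, and $\nabla u=0$ almost everywhere on $\{u=0\}$,
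\begin{equation}\label{polar}
\RE(\partial_j\bar u\,\partial_ku)=\partial_jf\,\partial_kf+\rho\,\xi_j\xi_k\qtq{a.e.}
\end{equation}
In particular, $\rho|\xi|^2$ is integrable, $M(f)\le m$, and $E_b(f)\le E_a(u)\le e$.

\textbf{Removing the phase.} Insert \eqref{Yt} and \eqref{polar} into \eqref{identity}. The terms that contain $\xi$ add up to
\begin{align*}
&2\sum_\pm\iint\xi(x)\cdot\nabla^2w(x\pm y)[\xi(x)\pm\xi(y)]\,\rho(x)\rho(y)\,dx\,dy\\
&\quad=\sum_\pm\iint[\xi(x)\pm\xi(y)]\cdot\nabla^2w(x\pm y)[\xi(x)\pm\xi(y)]\,\rho(x)\rho(y)\,dx\,dy\ge0.
\end{align*}
Here we symmetrized in $x$ and $y$, using that $\nabla^2w$ is even and nonnegative. Also $-\Delta\Div Y=-\Delta^2w*\sigma\ge0$. Hence
\[
\MM'\ge\int2\,\partial_jY_k\,\partial_jf\,\partial_kf+2a\tfrac{x\cdot Y}{|x|^4}f^2+\big(\tfrac23f^6-\tfrac12f^4\big)\Div Y\,dx.
\]

\textbf{Coercivity.} Let $\omega=\phi*\sigma$, which is nonnegative, bounded, and Lipschitz. Since $\|\sigma\|_1\le2m$, Lemma~\ref{L:weight} gives
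\begin{gather*}
(\partial_jY_k)\ge\omega\,\mathrm{Id},\qquad3\omega\le\Div Y\le3\omega+\tfrac{4m}J,\\
0\le x\cdot Y\le|x|^2\big(\omega+\tfrac{2m}J\big),\qquad\|\nabla\omega\|_3\lesssim J^{-\frac23}.
\end{gather*}
As $a\ge b$ and $b\le0$, we have $a\,x\cdot Y\ge b|x|^2(\omega+\frac{2m}J)$ for either sign of $a$. Using \eqref{L4D} and then Proposition~\ref{P:weighted} with $h\sim J^{-2/3}$, we find
\begin{equation}\label{Mlower}
\begin{aligned}
\MM'&\ge2\int\omega\Big[|\nabla f|^2+\tfrac b{|x|^2}f^2+f^6-\tfrac34f^4\Big]dx-\tfrac CJD(f)\\
&\ge2\delta\int\omega f^6\,dx-CJ^{-\frac23}D(f).
\end{aligned}
\end{equation}

\textbf{The main term.} Tile $\R^3$ by cubes $\Gamma$ of side $\frac12$. By Lemma~\ref{L:weight}(ii), $\omega\gtrsim\|f\|_{L^2(\Gamma)}^2$ on $\Gamma$. H\"older's inequality then gives
\[
\int\omega f^6\,dx\gtrsim\sum_\Gamma\|f\|_{L^2(\Gamma)}^2\|f\|_{L^6(\Gamma)}^6\ge\sum_\Gamma\|f\|_{L^4(\Gamma)}^8.
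\]
By Sobolev embedding on each cube, $\sum_\Gamma\|f\|_{L^4(\Gamma)}^2\lesssim\|f\|_{H^1}^2\lesssim1$. Therefore
\[
\|f\|_4^{12}\le\Big(\sum_\Gamma\|f\|_{L^4(\Gamma)}^8\Big)\Big(\sum_\Gamma\|f\|_{L^4(\Gamma)}^2\Big)^2\lesssim\int\omega f^6\,dx.
\]
We insert this into \eqref{Mlower}, integrate over $I$, and apply \eqref{Mbound}. \qed

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $I\subset I_{\max}$ be compact and write $N=N(I)$, which is finite. By \eqref{energy} and Propositions~\ref{P:growth} and~\ref{P:morawetz},
\begin{equation}\label{both}
\int_I\|u\|_6^2+\|u\|_{10}^{10}\,dt\lesssim N\qtq{and}\int_I\|u\|_4^{12}\,dt\lesssim R+J^{-\frac23}N,
\end{equation}
where $J\ge1$ is arbitrary and $R=\exp(J)$. Since $\|u\|_6\le\|u\|_4^{4/9}\|u\|_{10}^{5/9}$,
\[
\|u\|_6^4=\|u\|_6^{\frac{17}{11}}\|u\|_6^{\frac{27}{11}}
\le\big(\|u\|_6^2\big)^{\frac{17}{22}}\big(\|u\|_{10}^{10}\big)^{\frac3{22}}\big(\|u\|_4^{12}\big)^{\frac1{11}}.
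\]
The three outer exponents sum to $1$, so H\"older's inequality in time and \eqref{both} give
\[
N\lesssim1+N^{\frac{10}{11}}\big(R+J^{-\frac23}N\big)^{\frac1{11}}.
\]
As $N,R\ge1$, it follows that $N\le C_1(R+J^{-2/3}N)$, where $C_1$ does not depend on $u$, $I$, or $J$. Choosing $J\ge1$ with $C_1J^{-2/3}\le\frac12$, we obtain $N\le2C_1R$.

Together with \eqref{both}, this bounds the $L^4_tL^6_x$ and $L^{10}_{t,x}$ norms of $u$ on every compact subinterval of $I_{\max}$, and hence on $I_{\max}$, by a constant $C(a,m,e)$. By \eqref{criterion}, $u$ is global and scatters.
\end{proof}

\end{document}
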